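# A Short Derivation of the Linking Probability of Spider-Web Networks

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider spider-web networks of base $b$, scale $k$ and depth $l=ck$, where $c>1$, in which the links are idle independently with probability $q$. Pippenger showed that, as $k\to\infty$, the probability of an idle path between a given input and output tends to $0$ if $q<q_c=b^{-(c-1)/c}$, and to $(1-\xi)^2$ if $q>q_c$, where $\xi$ is the extinction probability of a binomial branching process. His proof uses contour integration, a further variance computation, a tail estimate for branching processes, and an earlier treatment of the case $c\le 2$. We give a short, self-contained proof that needs none of these. We find the second moment of the number of idle paths by summing geometric series, and observe that two branching processes, one at each end of the network, account for asymptotically all of it. The theorem then follows from Chebyshev's inequality, for all $c>1$ at once.

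## 1. Introduction

This paper concerns a percolation problem from the theory of telephone switching. We begin by describing the graphs in which it takes place.

Let $b\ge2$, $k\ge1$ and $l\ge k$ be integers, called the *base*, *scale* and *depth*, and let $B=\{0,\ldots,b-1\}$. The *spider-web graph* $G_{b,k,l}$ has *ranks* $0,\ldots,l$, each consisting of $b^k$ vertices labelled by the strings in $B^k$. For $1\le m\le l$, *stage* $m$ has an edge from a vertex in rank $m-1$ to a vertex in rank $m$ whenever their labels agree outside the position congruent to $m$ modulo $k$. The *inputs* form rank $0$, the *outputs* form rank $l$, and the remaining vertices are *links*.

Each link is *idle* with probability $q$, the *vacancy probability*, independently of the others. A path is idle when all its links are. Fix an input $v$ and an output $w$, and let $X$ count the idle paths from $v$ to $w$. The *linking probability* is $Q=\Pr[X\ge1]$. Lemma 2.1 below shows that the distribution of $X$ is the same for all $v$ and $w$, and that $b^{l-k}$ paths lead from $v$ to $w$. Each path has $l-1$ links, so
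$$\mathrm{Ex}[X]=b^{l-k}q^{l-1}.$$
If $l=ck$ with $c>1$, and we put $q_c=b^{-(c-1)/c}$, this becomes
$$\mathrm{Ex}[X]=q^{-1}(q/q_c)^l. \tag{1.1}$$
Note that $1/b<q_c<1$.

In Section 2 we shall estimate the second moment of $X$. For $q>1/b$, write
$$\sigma=\frac{(b-1)q}{bq-1}.$$

**Theorem 1.1:** *Fix $b\ge2$ and $1/b<q<1$. For $1\le k\le l\le b^k$,*
$$\frac{\mathrm{Ex}[X^2]}{\mathrm{Ex}[X]^2}=\sigma^2+\frac1{\mathrm{Ex}[X]}+O\bigl(l\,b^{-k}\bigr)+O\bigl(l\,(bq)^{-(l-k)}\bigr),$$
*where the implied constants depend only on $b$ and $q$.*

After multiplication by $\mathrm{Ex}[X]^2$, this is Theorem 1.1 of Pippenger [P2], with the same error terms and a weaker restriction on $l$. In Section 3 we shall deduce from it the main theorem of that paper.

**Theorem 1.2:** *Fix $b\ge2$, $0<q<1$ and a rational $c>1$. As $k\to\infty$ with $l=ck$ an integer,*
$$Q\to\begin{cases}0,&\text{if } 0<q<q_c,\\ (1-\xi)^2,&\text{if } q_c<q<1,\end{cases}$$
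*where $\xi$ is the unique fixed point in $(0,1)$ of $f(x)=\bigl(1-q(1-x)\bigr)^b$.*

The function $f$ is increasing and strictly convex on $[0,1]$, with $f(0)>0$, $f(1)=1$ and $f'(1)=bq$. Hence for $q>1/b$ it has exactly two fixed points in $[0,1]$, namely $1$ and a point $\xi\in(0,1)$.

Spider-web networks are due to Ikeno [I], and the model with independent links to Lee [L1] and Le Gall [L2]. Pippenger proved Theorem 1.2 for $c\le2$ in [P1], and extended it to $c>2$ in [P2]. We know of no other proof of the full theorem.

The argument of [P2] obtains the second moment by converting a regular expression into a bivariate generating function, locating its poles and integrating around contours. It then uses a lower-tail estimate from [P1] to find large sets of links reached from $v$ and from $w$. Finally it joins these sets by a new variance computation, made at an auxiliary vacancy probability and divided among four classes of paths.

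Our proof makes two changes. First, the paths are counted by a one-step recurrence (Lemma 2.2), which makes the complex analysis unnecessary. Second, we use the exact value of the constant in Theorem 1.1: $\sigma$ is the limiting second moment of the normalized branching process that grows from either end of the network. It follows that $X/\mathrm{Ex}[X]$ is close in mean square to the product of the two normalized processes. This replaces the tail estimate, the auxiliary probability and the second variance computation, and it makes no distinction between $c\le2$ and $c>2$.

Several of the ingredients are borrowed. The coding of paths by strings, and their decomposition at runs of zeros, appear in [P2]. The two trees at the ends of the network, and the upper bounds on $Q$, appear in [P1, P2]. Fill and Pemantle [F] strengthened the second-moment method by conditioning, to prove an analogue of Theorem 1.2 for the $n$-cube. Approximations of a point-to-point path count by a product of two factors, one from each end, occur in the work of Sinai [S] on directed polymers and of Berestycki, Brunet and Shi [B] on increasing paths in the cube. Matching a second moment with that of a conditional expectation is also the principle behind the small subgraph conditioning of Robinson and Wormald [R] and Janson [J]. Our contribution is the short proof that these ideas yield for spider-web networks. No result from any of these papers is assumed below.

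## 2. The Second Moment

In this section we prove Theorem 1.1. Throughout the rest of the paper, $n=l-k$.

**Lemma 2.1:** *The paths from $v$ to $w$ correspond one-to-one with the strings $t=t_1\cdots t_n\in B^n$, in such a way that paths $t$ and $t'$ have the same vertex in rank $m$ if and only if $t_i=t'_i$ for all $1\le i\le n$ with $m-k<i\le m$.*

*Proof:* A path leaving $v$ is specified by $l$ arbitrary digits $t_1,\ldots,t_l$, where stage $i$ writes $t_i$ into the position of the label congruent to $i$ modulo $k$. The label in rank $m$ holds the digits $t_i$ with $i\ge 1$ and $m-k<i\le m$, in distinct positions. Any other positions still hold the digits of $v$. In particular, the path ends at $w$ exactly when $t_{n+1},\ldots,t_l$ take the values dictated by $w$. The digits $t_1,\ldots,t_n$ remain free, and the criterion for a common vertex follows. ∎

Define the *weight* of a string $s$ over $B$ to be $\omega(s)=q^{-N}$, where $N$ is the number of occurrences, possibly overlapping, of the block $0^k$ in $s$. For every digit $a\ne0$ and every $i\ge0$,
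$$\omega(s\,a\,s')=\omega(s)\,\omega(s')\qquad\text{and}\qquad\omega(0^{k-1+i})=q^{-i}. \tag{2.1}$$
Let $F_m=b^{-m}\sum_{s\in B^m}\omega(s)$ be the average weight of a string of length $m$.

**Lemma 2.2:** *Suppose $1/b<q<1$, and let $\varepsilon=b^{1-k}/(bq-1)$. Then $1\le F_m\le(1+\varepsilon)^m$ for all $m\ge0$.*

*Proof:* Appending a digit cannot lower the weight, so $1=F_0\le F_1\le\cdots$. Let $m\ge1$, and classify the strings of length $m$ by their final run of zeros.

If this run is shorter than $k$, deleting the last digit of the string leaves its weight unchanged. These strings therefore contribute at most $F_{m-1}$ to $F_m$.

If the run has length exactly $k-1+i$ with $i\ge1$, deleting the whole run divides the weight by $q^{-i}$, by (2.1). These strings contribute at most
$$b^{-(k-1+i)}q^{-i}F_{m-(k-1+i)}\le b^{1-k}(bq)^{-i}F_{m-1}.$$
Summing over $i\ge1$ gives $F_m\le(1+\varepsilon)F_{m-1}$. ∎

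*Proof of Theorem 1.1:* Given paths $t,t'\in B^n$, let $d\in B^n$ be their digitwise difference modulo $b$. The string $0^{k-1}d\,0^{k-1}$ has $l-1$ blocks of $k$ consecutive digits. By Lemma 2.1, the $m$-th block is $0^k$ exactly when the paths share their link in rank $m$. Thus both paths are idle with probability $q^{2(l-1)}\omega(0^{k-1}d\,0^{k-1})$. Each $d$ arises from $b^n$ pairs $(t,t')$, and $\mathrm{Ex}[X]=b^nq^{l-1}$, so
$$\frac{\mathrm{Ex}[X^2]}{\mathrm{Ex}[X]^2}=b^{-n}\sum_{d\in B^n}\omega(0^{k-1}d\,0^{k-1}). \tag{2.2}$$
We evaluate the right-hand side using (2.1), according to the number of non-zero digits in $d$.

The string $d=0^n$ contributes $b^{-n}q^{-(l-1)}=1/\mathrm{Ex}[X]$.

The $n(b-1)$ strings with one non-zero digit contribute $n(b-1)b^{-n}q^{-(n-1)}=O\bigl(l(bq)^{-n}\bigr)$ in all.

Every other string can be written uniquely as $d=0^i\,a\,s\,a'\,0^j$, with $a$ and $a'$ non-zero digits, and its term in the sum is $q^{-i-j}\omega(s)$. Summing over $a$, $a'$ and $s$, we see that these strings contribute
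$$\Bigl(\frac{b-1}b\Bigr)^2\sum_{\substack{i,j\ge0\\ i+j\le n-2}}(bq)^{-i-j}\,F_{n-2-i-j}. \tag{2.3}$$
Since $l\le b^k$, Lemma 2.2 shows that each factor $F_{n-2-i-j}$ is $1+O(l\,b^{-k})$. If we replace these factors by $1$ and drop the restriction $i+j\le n-2$, then (2.3) becomes
$$\Bigl(\frac{b-1}b\sum_{i\ge0}(bq)^{-i}\Bigr)^2=\sigma^2.$$
The first change costs $O(l\,b^{-k})$. The second costs at most $\sum_{h\ge n-1}(h+1)(bq)^{-h}=O\bigl(l(bq)^{-n}\bigr)$. Adding the three contributions proves the theorem. ∎

## 3. The Linking Probability

In this section we prove Theorem 1.2. Let $Z_0=1,Z_1,Z_2,\ldots$ be the generation sizes of a branching process whose offspring distribution is binomial with parameters $b$ and $q$, and thus has generating function $f$. Put $W_r=Z_r/(bq)^r$. The following lemma is classical (see Harris [H], Chapter I), and we include its proof for completeness.

**Lemma 3.1:** *Suppose $1/b<q<1$. As $r\to\infty$, we have $\mathrm{Ex}[W_r^2]\to\sigma$ and $\Pr[Z_r=0]\to\xi$. Moreover, $W_r$ converges in mean square to a random variable $W\ge0$ with $\Pr[W=0]=\xi$.*

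*Proof:* Given $Z_0,\ldots,Z_r$, the increment $W_{r+1}-W_r$ has mean $0$ and variance $Z_r\,bq(1-q)/(bq)^{2r+2}$. The increments are therefore orthogonal, with second moments $(1-q)/(bq)^{r+1}$. Since these are summable, $W_r$ converges in mean square to some $W\ge0$ with $\mathrm{Ex}[W]=1$, and
$$\mathrm{Ex}[W_r^2]\to1+\frac{1-q}{bq-1}=\sigma.$$

Conditioning on $Z_1$ gives $\Pr[Z_{r+1}=0]=f(\Pr[Z_r=0])$. Starting from $0$, these probabilities increase to the least fixed point of $f$ in $[0,1]$, which is $\xi$. In the same way, $bqW$ is a sum of $Z_1$ independent copies of $W$, so $\Pr[W=0]$ is a fixed point of $f$. It cannot be $1$, because $\mathrm{Ex}[W]=1$, so it is $\xi$. ∎

We now locate two copies of this process in the network.

**Lemma 3.2:** *Let $1\le r\le\min\{k,n/2\}$, and let $\mathcal S$ record which links are idle in ranks $1,\ldots,r$ and $l-r,\ldots,l-1$. Then*
$$\mathrm{Ex}[X\mid\mathcal S]=\mathrm{Ex}[X]\,W_rW'_r,$$
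*where $W_r$ and $W'_r$ are independent, each distributed as above. If $X\ge1$, then both are positive.*

*Proof:* Consider the links that lie on paths from $v$ to $w$, and let $1\le m\le r$. Since $m\le k$, Lemma 2.1 shows that those in rank $m$ correspond one-to-one with the prefixes $t_1\cdots t_m$, and those in rank $l-m$ with the suffixes $t_{n-m+1}\cdots t_n$. So the links in ranks $1,\ldots,r$ form a complete $b$-ary tree with root $v$, and those in ranks $l-r,\ldots,l-1$ form another with root $w$. The two trees are disjoint, since $2r<l$.

Let $Z_r$ count the prefixes of length $r$ whose $r$ links are all idle, and let $Z'_r$ count the suffixes of this kind. These are the $r$-th generations of two independent copies of the branching process, and both are positive if $X\ge1$.

Since $2r\le n$, any prefix and any suffix of length $r$ belong together to exactly $b^{n-2r}$ paths. Each such path has $l-1-2r$ further links, which are independent of $\mathcal S$. Hence
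$$\mathrm{Ex}[X\mid\mathcal S]=Z_rZ'_r\,b^{n-2r}q^{l-1-2r}=\mathrm{Ex}[X]\,\frac{Z_r}{(bq)^r}\,\frac{Z'_r}{(bq)^r}.\qquad∎$$

*Proof of Theorem 1.2:* If $q<q_c$, then $Q\le\mathrm{Ex}[X]\to0$ by (1.1).

Suppose that $q>q_c$, so that $bq>1$ and $\mathrm{Ex}[X]\to\infty$. Apply Lemma 3.2 with $r=\min\{k,\lfloor n/2\rfloor\}$, which tends to infinity because $n=(c-1)k$. Its last assertion, together with Lemma 3.1, gives the upper bound
$$Q\le\Pr[Z_r>0]^2\to(1-\xi)^2.$$

For the lower bound, put $M=X/\mathrm{Ex}[X]$ and $Y=W_rW'_r$. Since $Y=\mathrm{Ex}[M\mid\mathcal S]$, we have $\mathrm{Ex}[MY]=\mathrm{Ex}[Y^2]=\mathrm{Ex}[W_r^2]^2$. Theorem 1.1 and Lemma 3.1 now give
$$\mathrm{Ex}[(M-Y)^2]=\frac{\mathrm{Ex}[X^2]}{\mathrm{Ex}[X]^2}-\mathrm{Ex}[W_r^2]^2\to\sigma^2-\sigma^2=0. \tag{3.1}$$
Fix $\delta>0$. If $W_r>\delta$ and $W'_r>\delta$ but $X=0$, then $|M-Y|>\delta^2$. By Chebyshev's inequality,
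$$Q\ge\Pr[W_r>\delta]^2-\delta^{-4}\,\mathrm{Ex}[(M-Y)^2].$$
Since $W_r\to W$ in probability, (3.1) implies that $\liminf Q\ge\Pr[W>2\delta]^2$. Letting $\delta\to0$, we obtain
$$\liminf Q\ge\Pr[W>0]^2=(1-\xi)^2.\qquad∎$$

## 4. Conclusion

We have derived the limiting linking probability from one elementary second-moment estimate. The argument gives somewhat more than was stated. By (3.1), when $q>q_c$ the ratio $X/\mathrm{Ex}[X]$ converges in distribution to the product of two independent copies of $W$.

The relation $l=ck$ can also be relaxed. For fixed $b$ and $1/b<q<1$, suppose only that $l=o(b^k)$ and $\mathrm{Ex}[X]\to\infty$. Then $k$ and $n$ both tend to infinity, and
$$l(bq)^{-n}=n(bq)^{-n}+kq^{k-1}/\mathrm{Ex}[X]\to0.$$
The error terms in Theorem 1.1 thus tend to zero, and the same proof gives $Q\to(1-\xi)^2$. This covers $q>q_c$ when $l/k$ tends to any real $c>1$. It also covers every $q>1/b$ when $l/k\to\infty$ with $l=o(b^k)$, which includes the extension suggested in the conclusion of [P2].

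Like [P2], we have not determined the limit at $q=q_c$, nor have we treated models in which the busy links are required to form paths through the network.
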